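\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}

\title{Strong Short Time Asymptotics of the Heat Kernel\\ from a Weighted Energy Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

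\begin{document}

\maketitle

\begin{abstract}
Away from the cut locus, the heat kernel of a Laplace type operator, divided by the Euclidean Gaussian, has a short time expansion that may be differentiated in time and in both space variables. We give an elementary proof of this theorem. The heat kernel is compared with a single parametrix, and the difference is controlled by the triangle inequality, one integration by parts and the interior elliptic estimate. No wave equation, stochastic analysis or prior Gaussian bound is needed, and compact and complete manifolds are treated at once.
\end{abstract}

\section{Introduction and Main Results}

Let $\V$ be a vector bundle over a closed, connected Riemannian manifold $M$ of dimension $n$, equipped with a fiber metric and a metric connection $\nabla$. A differential operator $L$ on sections of $\V$ is of {\em Laplace type} if $L-\nabla^*\nabla$ has order at most one; we do not require $L$ to be symmetric. We want to compare its heat kernel $p^L_t(x,y)\in\mathrm{Hom}(\V_y,\V_x)$ with the Gaussian
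\begin{equation*}
  \e_t(x,y) := (4\pi t)^{-n/2}\, e^{-d(x,y)^2/4t}.
\end{equation*}
The comparison takes place on the complement $M\bowtie M\subseteq M\times M$ of the cut locus. This is the set of pairs that are joined by exactly one minimizing geodesic and are not conjugate along it. Our aim is a simple proof of the following result, which in this form is due to Ludewig \cite[Thm.~1.1]{Lud}.

\begin{theorem}[Strong Heat Kernel Asymptotics] \label{ThmMain}
There are smooth sections $\Phi_0,\Phi_1,\dots$ of $\V\boxtimes\V^*$ over $M\bowtie M$ with the following property. Given a compact set $K\subseteq M\bowtie M$, a time $T>0$ and $\nu,k,l,m\in\N_0$, one can find $C>0$ such that
\begin{equation} \label{MainEstimate}
  \left|\frac{\partial^k}{\partial t^k}\nabla_x^l\nabla_y^m\left\{\frac{p^L_t(x,y)}{\e_t(x,y)}-\sum_{j=0}^{\nu}t^j\,\frac{\Phi_j(x,y)}{j!}\right\}\right| \leq C\,t^{\nu+1-k}
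\end{equation}
holds for $(x,y)\in K$ and $0<t\leq T$.
\end{theorem}

Taking $\nu=k$, one obtains the following reformulation.

\begin{corollary}
The quotient $p_t^L/\e_t$ extends smoothly to $[0,\infty)\times (M\bowtie M)$, and its $j$-th time derivative at $t=0$ is $\Phi_j$.
\end{corollary}

The textbook form of the expansion (e.g.\ \cite[Thm.~2.30]{BGV}) bounds the remainder by a power of $t$ only, whereas \eqref{MainEstimate} retains the full Gaussian factor. For scalar operators, results of the stronger kind were obtained with stochastic methods by Molchanov \cite{Mol}, Azencott \cite{Aze} and Ben Arous \cite{BA}; see Neel and Sacchelli \cite{NS} for their localization. Ludewig's proof follows Kannai \cite{Kan} and passes through the wave equation. It needs the solution theory and finite propagation speed for that equation, the transmutation formula, the analytic continuation of the Riesz distributions, and the Hadamard expansion of the wave kernel with a remainder estimate.

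\medskip

Our proof stays with the heat equation. Fix $(x,y)\in K$, and cut off the usual formal solution, as a function of the first variable $z$, outside a neighborhood of the minimizing geodesic from $y$ to $x$. Where the cutoff is constant, the resulting parametrix solves the heat equation up to $O(t^\infty)\,\e_t(z,y)$. Where the cutoff varies, the error is not small compared to $\e_t(z,y)$, and this is the whole difficulty. It disappears if one replaces $d(z,y)$ by
\begin{equation} \label{Weight}
  \psi_{xy}(z) := \max\bigl\{0,\; d(x,y)-d(x,z)\bigr\}.
\end{equation}
By the triangle inequality, $\psi_{xy}(z)\leq d(z,y)$, with equality only on the geodesic. Hence the error is $O(t^\infty)\,e^{-\psi_{xy}^2/4t}$ {\em everywhere}. Since $\psi_{xy}$ is $1$-Lipschitz, an energy estimate transfers this bound to the difference between the parametrix and the heat kernel. At $z=x$, where $\psi_{xy}$ equals $d(x,y)$, this is the theorem.

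Apart from the definition of the heat kernel, we quote only basic facts on the cut locus, Borel's lemma, and the interior elliptic estimate together with Sobolev's embedding. Not even the weak form of the expansion is used. The same argument proves Thm.~\ref{ThmComplete} below, which contains the version for complete manifolds given in \cite[Thm.~3.1]{Lud}.

\medskip

The ingredients are classical. The formal solution is that of Minakshisundaram and Pleijel \cite{MP}, and the energy estimate with an exponential Lipschitz weight is the method of Gaffney \cite{Gaf} and Davies \cite{Dav}. That points off the minimizing geodesics contribute exponentially little is the basis of Molchanov's method \cite{Mol}. The plan of comparing a formal solution with a true one along minimizing geodesics, by means of weighted estimates, parallels the work of Helffer and Sj\"ostrand on Schr\"odinger eigenfunctions \cite{HS}. The closest heat kernel arguments known to us work near the diagonal and combine Duhamel's formula with pointwise Gaussian bounds, see \cite{MMZ} and \cite{LLT}; the latter also exploits the extra decay of the cutoff term. What we contribute is the arrangement around the weight \eqref{Weight}, which reaches all of $M\bowtie M$ and all derivatives without any such bound as input.

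\medskip

Section~\ref{SectionEnergy} specifies what we mean by a heat kernel on a complete manifold and establishes the weighted estimate. Section~\ref{SectionAsymptotics} contains the proof of the theorem. The standard construction of the formal solution is recalled in an appendix.

\section{The Heat Equation and the Weighted Estimate} \label{SectionEnergy}

From now on, $M$ is only assumed to be connected and complete, so that closed bounded sets are compact. We write $\mathscr{D}(M,\V)$ for the smooth, compactly supported sections, $B_r(x)$ for metric balls, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. The value of the constant $C$ may change from line to line.

\begin{definition} \label{DefHeat}
A {\em family of heat operators} for $L$ is a strongly continuous family $(P_t)_{t\geq0}$ of bounded operators on $L^2(M,\V)$ with $P_0=\id$ and
\begin{equation} \label{HeatFamily}
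  \frac{\dd}{\dd t}P_t\varphi = -P_tL\varphi = -LP_t\varphi \qquad\text{for all } \varphi\in\mathscr{D}(M,\V).
\end{equation}
Here the time derivative is taken in $L^2$, and in the last term $L$ acts on distributions. The Schwartz kernel of $P_t$ is called the {\em heat kernel} and denoted by $p^L_t$.
\end{definition}

\begin{example}
If $M$ is compact, the usual semigroup $e^{-tL}$ is such a family. If $M$ is complete and $L$ has a self-adjoint extension that is bounded from below, so is the semigroup of that extension.
\end{example}

\begin{example} \label{ExampleWave}
This example serves only to compare hypotheses. In \cite[Thm.~3.1]{Lud}, the operators $G_s$ and $G_s'$ that solve the wave equation with Cauchy data $(0,\varphi)$ and $(\varphi,0)$ are assumed to extend to strongly continuous families on $L^2$ with norms at most $Ce^{\alpha|s|}$. The heat kernel is then that of
\begin{equation*}
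  P_t=\int_\R (4\pi t)^{-1/2}e^{-s^2/4t}\,G_s'\,\dd s .
\end{equation*}
The Gaussian is an approximate identity, so $P_t$ is strongly continuous with $P_0=\id$. It also solves the one-dimensional heat equation, while $\partial_sG_s'\varphi=-G_sL\varphi$ and $\partial_s^2G_s'\varphi=-G'_sL\varphi=-LG_s'\varphi$. Two integrations by parts therefore give \eqref{HeatFamily}.
\end{example}

We use interior elliptic regularity in the following form. Let $\tilde L$ be a uniformly elliptic second order system with scalar principal part on the unit ball $B\subset\R^n$, whose coefficients are smooth with bounded derivatives, and let $2J>l+n/2$. If $w,\tilde Lw,\dots,\tilde L^Jw\in L^2(B)$, then $w$ is of class $C^l$, and
\begin{equation} \label{Elliptic}
  \|w\|_{C^l(\frac12B)}\leq C\sum_{j=0}^J\|\tilde L^jw\|_{L^2(B)}.
\end{equation}
The constant depends on $\tilde L$ only through its ellipticity constant and bounds on finitely many derivatives of its coefficients. This is the usual interior $H^{k+2}$ estimate \cite[Ch.~5, Thm.~11.1]{Tay}, applied $J$ times and followed by Sobolev's embedding.

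\begin{lemma} \label{LemmaScaling}
Let $\Omega\subseteq M$ be compact, $T>0$ and $2J>l+n/2$. There is $C>0$ such that every smooth section $w$ satisfies
\begin{equation*}
  |\nabla^lw(x)|\leq C\,t^{-l-n/2}\sum_{j=0}^J\|L^jw\|_{L^2(B_t(x))}\qquad\text{for } x\in\Omega,~0<t\leq T.
\end{equation*}
\end{lemma}

\begin{proof}
Cover $\Omega$ by finitely many trivializing charts. If $\varepsilon\in(0,1/T]$ is small enough, then for all $x$ and $t$ as above, the coordinate ball of radius $\varrho=\varepsilon t$ around $x$ lies in $B_t(x)$ and in a fixed compact part of one of the charts. The substitution $z=x+\varrho\xi$ turns $\varrho^2L$ into an operator $\tilde L$ on $B$ whose ellipticity constant and coefficient bounds are uniform in $x$ and $\varrho$. Apply \eqref{Elliptic} and substitute back.
\end{proof}

The next result says that a Gaussian bound passes from the source of the heat equation to its solution, at the cost of a power of $t$.

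\begin{proposition}[Weighted Estimate] \label{PropWeighted}
Let $\Omega\subseteq M$ be compact, $T,D>0$ and $2J>l+n/2$. There is $C>0$ with the following property. Let $\psi:M\to[0,D]$ be $1$-Lipschitz, let $0<t\leq T$, and let $w$ be a smooth section over $[0,t]\times M$, supported in $[0,t]\times\Omega$, with $w_0=0$. If, for some number $F$,
\begin{equation*}
  \bigl|L^j(\partial_s+L)w_s(z)\bigr|\leq F\,e^{-\psi(z)^2/4s}\qquad\text{for } 0\leq j\leq J,~0<s\leq t,~z\in M,
\end{equation*}
then
\begin{equation*}
  \bigl|\nabla^lw_t(x)\bigr|\leq C\,F\,t^{-l-n/2}\,e^{-\psi(x)^2/4t}\qquad\text{for } x\in\Omega.
\end{equation*}
\end{proposition}

\begin{proof}
Fix $x$ and put
\begin{equation*}
  \lambda:=\frac{\psi(x)}{2t},\qquad \phi_s:=\lambda\psi-\lambda^2s,\qquad v:=e^{\phi}w,\qquad f:=(\partial_s+L)w.
\end{equation*}
From $(\psi-2\lambda s)^2\geq0$ we get $\phi_s\leq\psi^2/4s$, so that $|e^{\phi}f|\leq F$. The section $e^\phi v$ is Lipschitz with compact support, and $|\dd\psi|\leq1$ almost everywhere. Hence we may integrate by parts:
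\begin{equation*}
  \re\,(\nabla^*\nabla w,e^{\phi}v)=\re\,\bigl(\nabla v-\lambda\,\dd\psi\otimes v,\;\nabla v+\lambda\,\dd\psi\otimes v\bigr)\geq\|\nabla v\|^2-\lambda^2\|v\|^2 .
\end{equation*}
The first order operator $L-\nabla^*\nabla$ has bounded coefficients on $\Omega$, so
\begin{equation*}
  \bigl|\bigl((L-\nabla^*\nabla)w,e^\phi v\bigr)\bigr|\leq c\,\bigl(\|\nabla v\|+(1+\lambda)\|v\|\bigr)\|v\|\leq\|\nabla v\|^2+c'(1+\lambda)\|v\|^2,
\end{equation*}
where $c$ and $c'$ depend only on $L$ and $\Omega$. Together, these give
\begin{align*}
  \frac12\frac{\dd}{\dd s}\|v\|^2&=-\lambda^2\|v\|^2-\re\,(Lw,e^\phi v)+\re\,(e^\phi f,v)\\
  &\leq c'(1+\lambda)\|v\|^2+\tfrac12\|v\|^2+\tfrac12F^2\,\mathrm{vol}(\Omega).
\end{align*}
Since $v_0=0$ and $(1+\lambda)t\leq T+D/2$, Gronwall's inequality yields $\|v_t\|\leq CF$. On the ball $B_t(x)$, we have
\begin{equation*}
  \phi_t\geq\lambda\bigl(\psi(x)-t\bigr)-\lambda^2t\geq\frac{\psi(x)^2}{4t}-\frac D2,
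\end{equation*}
and therefore $\|w_t\|_{L^2(B_t(x))}\leq CFe^{-\psi(x)^2/4t}$. As $L$ commutes with $\partial_s+L$, the same argument applies to $Lw,\dots,L^Jw$. Lemma~\ref{LemmaScaling} now gives the claim.
\end{proof}

\section{Heat Kernel Asymptotics} \label{SectionAsymptotics}

Thm.~\ref{ThmMain} is the compact case of the following statement.

\begin{theorem}[Strong Heat Kernel Asymptotics, Complete Case] \label{ThmComplete}
Let $M$ be complete, and let $p_t^L$ be the kernel of a family of heat operators for the Laplace type operator $L$. Then $p^L_t(x,y)$ is smooth on $(0,\infty)\times M\times M$, and the conclusion of Thm.~\ref{ThmMain} holds.
\end{theorem}

Recall that $M\bowtie M$ is a symmetric open neighborhood of the diagonal, on which $d^2$ is smooth. The minimizing geodesic $\gamma_{xy}:[0,1]\to M$ from $y$ to $x$ depends smoothly on $(x,y)\in M\bowtie M$, and $(\gamma_{xy}(s),y)\in M\bowtie M$ for all $s\in[0,1]$ (see e.g.\ \cite[Section~2.1]{Kli}). When $L$ is applied to a kernel, it always acts on the first space variable. We start from the usual formal solution, which is constructed in Appendix~\ref{AppendixTransport}.

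\begin{lemma} \label{LemmaFormal}
There are smooth sections $A$ and $\Theta$ of $\V\boxtimes\V^*$ over $\R\times(M\bowtie M)$ such that $A_0(y,y)=\id$, $\Theta$ vanishes to infinite order at $t=0$, and
\begin{equation*}
  (\partial_t+L)(\e_tA_t)=\e_t\Theta_t\qquad\text{for } t>0.
\end{equation*}
\end{lemma}

We set $\Phi_j:=\partial_t^jA_t|_{t=0}$. Now fix $K$ and $T$. The set
\begin{equation*}
  S:=\bigl\{(\gamma_{xy}(s),y)\mid (x,y)\in K,~0\leq s\leq1\bigr\}
\end{equation*}
is a compact subset of $M\bowtie M$ containing $K$. Choose $\chi\in C^\infty(M\times M)$ that equals one on an open set $O$ containing $S$ and the diagonal, such that $\supp\chi\subseteq M\bowtie M$ and $d$ is bounded on $\supp\chi$. The parametrix and its error are
\begin{equation*}
  H_t:=\chi\,\e_tA_t,\qquad R_t:=(\partial_t+L)H_t\qquad(t>0),
\end{equation*}
and we put $R_t:=0$ for $t\leq0$. If $y$ stays in a compact set, then $H_t(\cdot,y)$ and $R_t(\cdot,y)$ are supported in a fixed compact set.

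\begin{lemma} \label{LemmaError}
The section $R$ is smooth on $\R\times M\times M$. For every differential operator $Q$ on this space and every $N\in\N$, there is $C>0$ such that
\begin{equation} \label{ErrorEstimate}
  \bigl|(QR)_s(z,y)\bigr|\leq C\,s^N e^{-\psi_{xy}(z)^2/4s}\qquad\text{for }(x,y)\in K,~z\in M,~0<s\leq T,
\end{equation}
where $\psi_{xy}$ is the function \eqref{Weight}.
\end{lemma}

\begin{proof}
Differentiating $\e_s$ only produces negative powers of $s$ and smooth factors, and on $O$ we have $R_s=\e_s\Theta_s$. Hence there is $a\geq 0$, depending on $Q$, such that for $0<s\leq T$ and $(z,y)$ in any compact set,
\begin{equation} \label{TwoCases}
  \bigl|(QR)_s(z,y)\bigr|\leq C\,e^{-d(z,y)^2/4s}\cdot\begin{cases}s^N&\text{if }(z,y)\in O,\\ s^{-a}&\text{otherwise.}\end{cases}
\end{equation}
Since $O$ contains the diagonal, all derivatives of $R$ tend to zero locally uniformly as $s\downarrow0$. Thus $R$ is smooth.

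In \eqref{ErrorEstimate}, only the triples $(x,y,z)$ with $(x,y)\in K$ and $(z,y)\in\supp\chi$ matter, and these form a compact set. For those with $(z,y)\in O$, the claim follows from \eqref{TwoCases} and $\psi_{xy}(z)\leq d(z,y)$. The others again form a compact set. For them, $z$ does not lie on $\gamma_{xy}$, which is the only minimizing geodesic from $y$ to $x$. Hence $d(z,y)>d(x,y)-d(x,z)$ and $d(z,y)>0$, that is, $d(z,y)>\psi_{xy}(z)$. By compactness, there is $\delta>0$ with
\begin{equation*}
  d(z,y)^2\geq\psi_{xy}(z)^2+\delta
\end{equation*}
for all these triples. The claim follows from \eqref{TwoCases}, because $s^{-a}e^{-\delta/4s}\leq Cs^N$.
\end{proof}

\begin{lemma}[Duhamel's Formula] \label{LemmaDuhamel}
For $t>0$, we have $p_t^L=H_t-u_t$, where $u$ is smooth on $\R\times M\times M$, vanishes for $t\leq0$ and satisfies $(\partial_t+L)u=R$.
\end{lemma}

\begin{proof}
Define
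\begin{equation*}
  u_t(\cdot,y):=\int_0^\infty P_s\,R_{t-s}(\cdot,y)\,\dd s,
\end{equation*}
noting that the integrand vanishes for $s\geq t$. By \eqref{HeatFamily}, $L^ju_t(\cdot,y)$ is the same integral with $L^jR$ in place of $R$. In a local trivialization near $y$, it is therefore a smooth function of $(t,y)$ with values in $L^2$, for every $j$. By \eqref{Elliptic}, $u_t(\cdot,y)$ is then a smooth function of $(t,y)$ with values in $C^l_{\mathrm{loc}}$, for every $l$. So $u$ is smooth.

Let $\varphi\in\mathscr{D}(M,\V)$, and regard $H_s$, $R_s$ and $u_s$ as integral operators. The sections $H_s\varphi$ are smooth in $s>0$ and in space, and they are supported in a fixed compact set. Since $\chi A_0=\id$ on the diagonal, the substitution $y=\exp_z(\sqrt s\,\xi)$ shows that $(H_s\varphi)(z)\to\varphi(z)$ boundedly as $s\downarrow0$; hence $H_s\varphi\to\varphi$ in $L^2$. By \eqref{HeatFamily},
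\begin{equation*}
  \frac{\dd}{\dd s}P_{t-s}H_s\varphi=P_{t-s}(\partial_s+L)H_s\varphi=P_{t-s}R_s\varphi .
\end{equation*}
Integration over $(0,t)$ gives $H_t\varphi-P_t\varphi=u_t\varphi$, that is, $p^L_t=H_t-u_t$. The equation for $u$ follows from $(\partial_t+L)P_t\varphi=0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmComplete}]
The smoothness of $p^L$ is contained in Lemma~\ref{LemmaDuhamel}. Choose $\eta\in C_c^\infty(M)$ that equals one on a neighborhood of all the closed balls with center $x$ and radius $d(x,y)$, for $(x,y)\in K$. (If $M$ is compact, take $\eta\equiv1$.) Regarding $\eta$ as a function of the first space variable, we have
\begin{equation*}
  (\partial_s+L)(\eta u)=\eta R+[L,\eta]u.
\end{equation*}
The term $[L,\eta]u$ is smooth and vanishes for $s\leq0$, so its derivatives are $O(s^N)$ on compact sets, for every $N$. It is supported where $\psi_{xy}=0$. Hence the whole right hand side satisfies \eqref{ErrorEstimate}.

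Fix $k,l,m,N$. For $(x,y)\in K$ and $0<t\leq T$, we apply Prop.~\ref{PropWeighted} to the components of
\begin{equation*}
  w_s:=\eta\,\partial_s^k\nabla_y^mu_s(\cdot,y)
\end{equation*}
with respect to an orthonormal basis of $\V_y^*\otimes(T_y^*M)^{\otimes m}$, taking $\Omega=\supp\eta$, $\psi=\psi_{xy}$ and $D=1+\max_Kd$. We have $w_0=0$, and $\partial_s^k\nabla_y^m$ commutes with $\partial_s+L$. So by \eqref{ErrorEstimate}, the hypothesis holds with $F=Ct^N$, where $C$ is independent of $x$, $y$ and $t$. As $\eta=1$ near $x$ and $\psi_{xy}(x)=d(x,y)$, we obtain
\begin{equation} \label{RemainderEstimate}
  \bigl|\partial_t^k\nabla_x^l\nabla_y^mu_t(x,y)\bigr|\leq C\,t^{N-l-n/2}\,e^{-d(x,y)^2/4t}\qquad\text{for }(x,y)\in K,~0<t\leq T.
\end{equation}

On $K$, each derivative of $1/\e_t$ is bounded by a constant times a power of $t$ times $e^{d(x,y)^2/4t}$. Since $N$ is arbitrary in \eqref{RemainderEstimate}, the Leibniz rule shows that each derivative of $u_t/\e_t$ is $O(t^N)$ on $K$, for every $N$. Finally, $\chi=1$ near $K$, so that there
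\begin{equation*}
  \frac{p_t^L}{\e_t}-\sum_{j=0}^\nu t^j\frac{\Phi_j}{j!}=\Bigl(A_t-\sum_{j=0}^\nu t^j\frac{\Phi_j}{j!}\Bigr)-\frac{u_t}{\e_t}.
\end{equation*}
By Taylor's theorem, the bracket is $t^{\nu+1}$ times a smooth section over $\R\times(M\bowtie M)$. This proves \eqref{MainEstimate}.
\end{proof}

\appendix

\section{The Transport Equations} \label{AppendixTransport}

The following construction is standard, compare \cite[Section~2.5]{BGV}. We include it because it is often stated only near the diagonal.

\begin{proof}[Proof of Lemma~\ref{LemmaFormal}]
Write $Lw=\nabla^*\nabla w+b(\nabla w)+cw$ with bundle maps $b$ and $c$, let $\Delta=\dd^*\dd$, and put $\sigma:=d(\cdot,y)^2/4$. Since $|\dd\sigma|^2=\sigma$, the product rule gives
\begin{equation*}
  \e_t^{-1}(\partial_t+L)(\e_tA_t)=(\partial_t+L)A_t+t^{-1}\mathcal{T}A_t,
\end{equation*}
where
\begin{equation*}
  \mathcal{T}:=2\nabla_{\grad\sigma}+q,\qquad q:=-\Delta\sigma-\tfrac n2-b(\dd\sigma\otimes\,\cdot\,).
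\end{equation*}
The endomorphism field $q$ is smooth on $M\bowtie M$ and vanishes on the diagonal. The right hand side above is smooth and vanishes to infinite order at $t=0$ provided that the derivatives $\Phi_j=\partial_t^jA_t|_{t=0}$ satisfy
\begin{equation} \label{Transport}
  \mathcal{T}\Phi_0=0,\qquad(\mathcal{T}+j)\Phi_j=-j\,L\Phi_{j-1}\quad(j\geq1).
\end{equation}

Along $\gamma=\gamma_{xy}$, we have $2\grad\sigma=s\dot\gamma(s)$, so that $\mathcal{T}=s\frac{\nabla}{\dd s}+q$. Thus the first equation is the linear ordinary differential equation $\frac{\nabla}{\dd s}\Phi_0=-s^{-1}q\,\Phi_0$. Its coefficient $s^{-1}q(\gamma_{xy}(s),y)$ is smooth in $(s,x,y)$, because $q$ vanishes on the diagonal. The solution with $\Phi_0(y,y)=\id$ is therefore smooth and invertible on $M\bowtie M$. The remaining equations read
\begin{equation*}
  \frac{\dd}{\dd s}\bigl(s^j\,\Phi_0^{-1}\Phi_j\bigr)=-j\,s^{j-1}\,\Phi_0^{-1}L\Phi_{j-1}
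\end{equation*}
along $\gamma$, and they are solved recursively by the smooth sections
\begin{equation*}
  \Phi_j(x,y):=-j\,\Phi_0(x,y)\int_0^1s^{j-1}\bigl(\Phi_0^{-1}L\Phi_{j-1}\bigr)\bigl(\gamma_{xy}(s),y\bigr)\,\dd s .
\end{equation*}
By Borel's lemma \cite[Thm.~1.2.6]{Hor} and a partition of unity, any sequence of smooth sections is the sequence of $t$-derivatives at $t=0$ of some smooth section over $\R\times(M\bowtie M)$. Applied to the solutions of \eqref{Transport}, this yields $A$.
\end{proof}

\end{document}
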